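# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR A TEST OF INCREASING HAZARD RATE

Claude

*Autonomous unpublished manuscript*

A short proof is given of Hall and Van Keilegom's central limit theorem for their measure of nonconvexity of the empirical cumulative hazard rate. No strong approximation or modulus of continuity is used. Instead, a variance calculation replaces the statistic by a local functional of a Poisson process, and one standard inequality then yields the mean, the variance and the limit law. The conditions are slightly weaker than the original ones. The asymptotic variance is shown to be positive, and an error in its printed formula is corrected.

## 1. Introduction

A component wears out, in the sense that its hazard rate increases, precisely when its cumulative hazard rate is convex. Hall and Van Keilegom [7] tested this property using a statistic $T$ that integrates the negative second differences of the empirical cumulative hazard rate. Their principal limit theorem, Theorem 3.1 of [7], asserts that $n^{7/6}(T-n^{-1}\mu)$ is asymptotically normal, for an explicit constant $\mu$, when the hazard rate has a positive derivative. In this paper we give a simpler proof of that theorem.

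The argument in [7] is the only earlier proof known to us. It starts from the embedding of Komlós, Major and Tusnády [9], and uses the modulus of continuity of the Brownian bridge to control a random range of integration. It then passes through a chain of Gaussian approximations, and ends with a truncation argument for dependent blocks.

Our approach makes two economies. First, it needs no embedding. After linearization, each second difference is a sum of independent, centered variables. Giving this sum a Poisson number of terms makes disjoint parts of the line independent, at a cost that is bounded by computing a variance. Second, the remaining work is done by two inequalities. The bound $e^u\le 1+u+u^2$, for $|u|\le1$, controls all tails and moments. A third-moment bound for normal approximation gives the centering, the covariances and the limit law. We prove the latter bound from Stein's equation. The only fact about empirical processes that we use is the $n^{-1/2}$ rate of uniform convergence of the empirical distribution function.

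These tools have a long history. Poissonization was applied to integral functionals of density estimators by Rosenblatt [12] and Horváth [8]. It was developed further, with a conditioning argument for returning to a fixed sample size, by Beirlant and Mason [2]; by Giné, Mason and Zaitsev [5]; and, for one-sided functionals, by Lee, Song and Whang [10]. We shall not need the conditioning argument. The normal approximation bound comes from the method of Stein [13]; see Erickson [4] and Barbour, Karoński and Ruciński [1]. Linearization of the logarithm and division into short blocks already appear in [7]. The closest later work is that of Groeneboom and Jongbloed [6], who treated different statistics, based on the greatest convex minorant, again by means of the embedding in [9].

The variance printed in [7] contains first differences of Brownian motion where second differences belong. We prove the theorem with the correct variance, and show separately that the printed value is too small. The results of [7] on bootstrap calibration, boundary cases and power are not considered here.

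## 2. Methodology

### 2.1. Test statistic

Let $X,X_1,X_2,\ldots$ be independent with distribution function $F$, and let $\widehat F$ be the empirical distribution function of $X_1,\ldots,X_n$. Put $S=1-F$, $\widehat S=1-\widehat F$, $H=-\log S$ and $\widehat H=-\log\widehat S$. Write $u_-=\max(0,-u)$. For a nondegenerate compact interval $\mathcal I$, the statistic is

$$
T=\iint_{x,y:\;x+y,\,x-y\in\mathcal I}\{\widehat H(x+y)+\widehat H(x-y)-2\widehat H(x)\}_-\,dx\,dy .
$$

It may be defined arbitrarily if $\widehat S$ vanishes somewhere on $\mathcal I$. Under our conditions the probability of that event tends to zero.

Put $\varepsilon=n^{-1/3}$. On the set $\mathcal D=\{(x,z):z>0,\ x\pm\varepsilon z\in\mathcal I\}$, define

$$
D\psi(x,z)=\varepsilon^{-2}\{\psi(x+\varepsilon z)+\psi(x-\varepsilon z)-2\psi(x)\}.
$$

Then

$$
nT=2\iint_{\mathcal D}(D\widehat H)_-\,dx\,dz. \tag{2.1}
$$

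### 2.2. Poisson sampling

Let $\nu$ be Poisson with mean $n$, independent of the $X_i$. The points $X_1,\ldots,X_\nu$ form a Poisson process. For bounded measurable $h$, put

$$
M(h)=\sum_{i\le\nu}h(X_i)-nEh(X).
$$

These variables have zero means, and $\operatorname{cov}\{M(h_1),M(h_2)\}=nE\{h_1(X)h_2(X)\}$. If $Eh(X)=0$ and $|h|\le1$, then $Ee^{-h(X)}\le1+Eh(X)^2$, and so

$$
E\exp\Big\{-\sum_{i\le n}h(X_i)\Big\}\le\exp[n\{Ee^{-h(X)}-1\}]=Ee^{-M(h)}\le\exp\{nEh(X)^2\}. \tag{2.2}
$$

### 2.3. Normal approximation

Let $N$ be standard normal. Write $d(A,B)$ for the supremum of $|E\phi(A)-E\phi(B)|$ over functions $\phi$ with Lipschitz constant at most 1. Call a sequence 1-dependent if any two subfamilies whose index sets are at least 2 apart are independent. If $\eta_1,\ldots,\eta_m$ are centered and 1-dependent, and their sum has variance $s^2>0$, then

$$
d\Big(\sum_j\eta_j,\,sN\Big)\le Cs^{-2}\sum_jE|\eta_j|^3. \tag{2.3}
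$$

A consequence is that

$$
d\big[M(h),\{nEh(X)^2\}^{1/2}N\big]\le C\sup|h|. \tag{2.4}
$$

In both bounds $C$ is absolute. They are standard, but short derivations are included in Section 4.3.

## 3. Theoretical properties

### 3.1. Strictly increasing hazard rate

Put $f=F'$ and $g=f^{1/2}/S$. Given a two-sided standard Brownian motion $W$, define

$$
\Delta(t,z)=W(t+z)+W(t-z)-2W(t),\qquad G_x(t,z)=\{z^2H''(x)+g(x)\Delta(t,z)\}_-,
$$

and

$$
\mu=2\int_{\mathcal I}dx\int_0^\infty EG_x(0,z)\,dz, \tag{3.1}
$$

$$
\sigma^2=4\int_{\mathcal I}dx\int_{-\infty}^\infty dt\int_0^\infty\!\!\int_0^\infty\operatorname{cov}\{G_x(0,z_1),G_x(t,z_2)\}\,dz_1\,dz_2. \tag{3.2}
$$

Since $\Delta(0,z)$ is normal $N(0,2|z|)$, the constant $\mu$ is the same as in [7].

**THEOREM 3.1.** *Let $F$ be three times continuously differentiable on an open interval containing $\mathcal I$, with $f>0$ and $H''>0$ on $\mathcal I$. Then $\mu$ and $\sigma^2$ are finite and positive, and*

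$$
n^{7/6}(T-n^{-1}\mu)/\sigma\to N(0,1)
$$

*in distribution as $n\to\infty$.*

In [7] it is assumed in addition, through the class $H_{01}$, that $H''$ has two continuous derivatives.

### 3.2. Values of the constants

Measure $t$ and $z$ in units of $(g/H'')^{2/3}$. Brownian scaling then gives

$$
\mu=\frac23\int_{\mathcal I}\frac{g^2}{H''},\qquad \sigma^2=\kappa\int_{\mathcal I}\frac{g^{14/3}}{(H'')^{8/3}}, \tag{3.3}
$$

where $\kappa$ is the value of (3.2) when $g$, $H''$ and the length of $\mathcal I$ are all replaced by 1. The factor $\frac23$ follows from the identity $\int_0^\infty\{z^2+(2z)^{1/2}N\}_-\,dz=\frac23(N_-)^2$.

The formula for $\sigma^2$ in [7] has $W(t+z)-W(t)$ in place of $\Delta(t,z)$, and integrates $z_1$ and $z_2$ over the whole line instead of including the factor 4. Second differences are still present at (5.13) of [7], and are lost in the last display of that proof. By the same scaling, the printed formula has the form (3.3) with another constant, $\kappa_0$ say. The next result, which is not used in proving Theorem 3.1, shows that the correction is necessary.

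**PROPOSITION 3.2.** *The constants satisfy $\kappa_0<\kappa$.*

## 4. Technical arguments

### 4.1. Proof of Theorem 3.1

We take $n$ large and put $\ell=\log n$. The letters $c$ and $C$ denote positive constants depending only on $F$ and $\mathcal I$, and $\|\cdot\|_p$ is the $L_p$ norm of a random variable. Since $f$ is positive at the right endpoint of $\mathcal I$, the function $S$ is bounded away from zero on $\mathcal I$. So are $g$ and $H''$. We must show that $\varepsilon^{-1/2}(nT-\mu)\to N(0,\sigma^2)$.

*Step 1: Linearization.* Since $\sup|\widehat F-F|=O_p(n^{-1/2})$, we have $\widehat H-H=1-\widehat S/S+O_p(n^{-1})$ uniformly on $\mathcal I$. Therefore

$$
D\widehat H=DH+U+R,\qquad U=\sum_{i\le n}k(X_i),\qquad \sup_{\mathcal D}|R|=O_p(\varepsilon), \tag{4.1}
$$

where, suppressing dependence on $(x,z)$,

$$
k(u)=\varepsilon\Big\{\frac{2I(u>x)}{S(x)}-\frac{I(u>x+\varepsilon z)}{S(x+\varepsilon z)}-\frac{I(u>x-\varepsilon z)}{S(x-\varepsilon z)}\Big\}.
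$$

Note that $Ek(X)=0$. By Taylor's theorem, on $\mathcal D$,

$$
DH\ge cz^2,\qquad |DH-z^2H''(x)|\le C\varepsilon z^3. \tag{4.2}
$$

Replacing all three denominators in $k$ by $S(x)$ gives

$$
k_0(u)=\varepsilon\,\chi_z\{(u-x)/\varepsilon\}/S(x),\qquad\text{where }\chi_z=I_{(0,z]}-I_{(-z,0]}.
$$

Both $|k|$ and $|k_0|$ are at most $C\varepsilon$. The difference $k-k_0$ is $O(\varepsilon^2z)$ on the interval $(x-\varepsilon z,x+\varepsilon z]$, which has probability $O(\varepsilon z)$. It vanishes to the left of that interval, and equals $-\varepsilon^3D(1/S)=O(\varepsilon^3z^2)$ to the right. As $\varepsilon z$ is bounded on $\mathcal D$, we obtain

$$
nE(k-k_0)(X)^2\le C\varepsilon^2z^3,\qquad nEk_0(X)^2=2g(x)^2z+O(\varepsilon z^2). \tag{4.3}
$$

In particular, $nEk(X)^2$ and $nEk_0(X)^2$ are at most $Cz$.

Define $V=M(k_0)$ and $Z=z^2H''(x)+V$. The last inequality in (2.2) also holds for uncentered $h$, because $\log Ee^{-M(h)}=nE\{e^{-h(X)}-1+h(X)\}$. Thus (2.2) and (4.2) give

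$$
Ee^{-DH-U}+Ee^{-Z}\le2e^{Cz-cz^2}\le Ce^{-3z}. \tag{4.4}
$$

The Gaussian variable $z^2H''(x)+g(x)\Delta(t,z)$ satisfies the same bound as $Z$. Since $(u_-)^3\le6e^{-u}$,

$$
\|Z_-\|_3+\|G_x(t,z)\|_3\le Ce^{-z}. \tag{4.5}
$$

The bound on $G_x$ holds for all $x\in\mathcal I$ and $z>0$. Moreover, the covariance in (3.2) vanishes when $|t|>z_1+z_2$. Hence (3.1) and (3.2) converge absolutely. Clearly $\mu>0$, and we check in Section 4.2 that $\sigma^2>0$.

*Step 2: Passage to the Poisson sample.* Let $\mathcal D_1$ be the part of $\mathcal D$ where $z\le\ell$. Put $Y(x,z)=Z_-$ on $\mathcal D_1$ and $Y(x,z)=0$ elsewhere, and define

$$
T_1=2\iint Y(x,z)\,dx\,dz .
$$

With probability tending to 1 we have $\sup|R|\le1$, and then $(D\widehat H)_-\le e^{1-DH-U}$. By (4.4) and Markov's inequality, the region $z>\ell$ therefore contributes $O_p(n^{-3})$ to (2.1).

To treat $\mathcal D_1$, write

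$$
U-V=\Big\{\sum_{i\le n}k(X_i)-\sum_{i\le\nu}k(X_i)\Big\}+M(k-k_0).
$$

Given $\nu$, the term in braces is a sum of $|\nu-n|$ independent, centered variables. Its mean square is thus $E|\nu-n|\,Ek(X)^2\le Cn^{-1/2}z$. Together with (4.3), this shows that

$$
\|U-V\|_2\le C(\varepsilon^{3/4}z^{1/2}+\varepsilon z^{3/2}).
$$

Now integrate over $\mathcal D_1$, using (4.1), (4.2) and $|u_--v_-|\le|u-v|$. The result is

$$
nT-T_1=O_p(\varepsilon^{3/4}\ell^{3/2}+\varepsilon\ell^4)=o_p(\varepsilon^{1/2}). \tag{4.6}
$$

*Step 3: Mean.* By (4.3), the standard deviation of $V$ differs from $g(x)(2z)^{1/2}$ by at most $C\varepsilon z^{3/2}$. Hence, by (2.4),

$$
|EY(x,z)-EG_x(0,z)|\le C\varepsilon(1+z^{3/2})\qquad\text{on }\mathcal D_1.
$$

For each $z\le\ell$, the set of $x\in\mathcal I$ with $(x,z)\notin\mathcal D_1$ has length at most $2\varepsilon z$. So, by (4.5), the complement of $\mathcal D_1$ contributes $O(\varepsilon+e^{-\ell})$ to (3.1). It follows that

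$$
ET_1=\mu+O(\varepsilon\ell^{5/2})=\mu+o(\varepsilon^{1/2}). \tag{4.7}
$$

*Step 4: Variance.* A change of variable gives

$$
\varepsilon^{-1}\operatorname{var}T_1=4\int_{\mathcal I}dx\int_{-\infty}^\infty dt\int_0^\infty\!\!\int_0^\infty\operatorname{cov}\{Y(x,z_1),Y(x+\varepsilon t,z_2)\}\,dz_1\,dz_2 .
$$

The variable $Y(x,z)$ depends only on the Poisson points within $\varepsilon z$ of $x$. By this and (4.5), the integrand is dominated by the integrable function $Ce^{-z_1-z_2}I(|t|\le z_1+z_2)$.

Fix $t$, $z_1$, $z_2$ and an interior point $x$ of $\mathcal I$. For large $n$, both $(x,z_1)$ and $(x+\varepsilon t,z_2)$ lie in $\mathcal D_1$, and

$$
\operatorname{cov}\{V(x,z_1),V(x+\varepsilon t,z_2)\}=\int\frac{\chi_{z_1}(v)\chi_{z_2}(v-t)f(x+\varepsilon v)}{S(x)S(x+\varepsilon t)}\,dv\to g(x)^2\,r,
$$

where

$$
r=r(t,z_1,z_2)=\int\chi_{z_1}(v)\chi_{z_2}(v-t)\,dv=\operatorname{cov}\{\Delta(0,z_1),\Delta(t,z_2)\}.
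$$

The two variances converge by (4.3). Any fixed linear combination of the two $V$'s has the form $M(h)$ with $\sup|h|=O(\varepsilon)$. By (2.4), the pair therefore converges in distribution to $g(x)(\Delta(0,z_1),\Delta(t,z_2))$.

The bound (4.5) makes the two $Y$'s and their product uniformly integrable, so their covariance converges to the one in (3.2). By dominated convergence,

$$
\varepsilon^{-1}\operatorname{var}T_1\to\sigma^2. \tag{4.8}
$$

*Step 5: Normality.* Divide $\mathcal I$ into consecutive intervals $\mathcal I_j$ of length $2\varepsilon\ell$, the last possibly shorter, and put

$$
\eta_j=2\varepsilon^{-1/2}\int_{\mathcal I_j}dx\int_0^\ell\{Y(x,z)-EY(x,z)\}\,dz .
$$

These variables sum to $\varepsilon^{-1/2}(T_1-ET_1)$. They are 1-dependent, since $\eta_j$ involves only Poisson points within $\varepsilon\ell$ of $\mathcal I_j$. There are $O\{(\varepsilon\ell)^{-1}\}$ of them, and $\|\eta_j\|_3\le C\varepsilon^{1/2}\ell$ by (4.5) and Minkowski's inequality. Hence

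$$
\sum_jE|\eta_j|^3=O(\varepsilon^{1/2}\ell^2)\to0 .
$$

By (2.3) and (4.8), $\varepsilon^{-1/2}(T_1-ET_1)\to N(0,\sigma^2)$. The theorem now follows from (4.6) and (4.7). ∎

### 4.2. Positivity of the variance

By (3.3) it suffices to show that $\kappa>0$. Let $G(t,z)=\{z^2+\Delta(t,z)\}_-$, and let $P(t,z)=a(z)\{\Delta(t,z)^2-2z\}$ be its orthogonal projection on $\Delta(t,z)^2-2z$. Two integrations by parts show that $a(z)$ is half the $N(0,2z)$ density at $-z^2$. That is,

$$
a(z)=\tfrac12(4\pi)^{-1/2}w(z),\qquad w(z)=z^{-1/2}e^{-z^3/4}.
$$

The conditional mean of $\Delta(t',z')^2$ given $\Delta(t,z)$ is an affine function of $\Delta(t,z)^2$. So $(G-P)(t,z)$ is uncorrelated with every $P(t',z')$. Thus $\int_0^\infty P\,dz$ and $\int_0^\infty(G-P)\,dz$ are uncorrelated stationary processes in $t$. Their covariance functions are integrable, by the domination used in Step 4.

An integrable covariance function has a nonnegative integral, because that integral is the limit of $\tau^{-1}$ times the variance of the integral of the process over $[0,\tau]$. Discarding the second process, and using $\operatorname{cov}\{\Delta(0,z_1)^2,\Delta(t,z_2)^2\}=2r^2$, we obtain

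$$
\kappa\ge\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty w(z_1)w(z_2)\Big(\int r^2\,dt\Big)dz_1\,dz_2>0. \tag{4.9}
$$

### 4.3. Proofs of (2.3) and (2.4)

By scaling, take $s=1$. If $\phi$ has Lipschitz constant at most 1, then Stein's equation $\psi'(u)-u\psi(u)=\phi(u)-E\phi(N)$ has a solution for which $\psi'$ is bounded and has Lipschitz constant at most 2; see Lemma 2.4 of [3].

Put $\zeta=\sum_i\eta_i$, $A_j=\sum_{|i-j|\le1}\eta_i$ and $B_j=\sum_{|i-j|\le2}\eta_i$. Since $\eta_j$ is centered and independent of $\zeta-A_j$, we have $E\{\eta_j\psi(\zeta-A_j)\}=0$. The mean value theorem then gives

$$
|E\{\eta_j\psi(\zeta)\}-E\{\eta_jA_j\psi'(\zeta-B_j)\}|\le2E\{|\eta_jA_j|(|A_j|+|B_j|)\}.
$$

Since $\eta_jA_j$ is independent of $\zeta-B_j$,

$$
|E\{\eta_jA_j\psi'(\zeta-B_j)\}-E(\eta_jA_j)E\psi'(\zeta)|\le2E|\eta_jA_j|\,E|B_j|.
$$

By Hölder's inequality, both right-hand sides are at most $C\sum_{|i-j|\le2}E|\eta_i|^3$. Summing over $j$, and using $\sum_jE(\eta_jA_j)=1$, we find that $|E\{\psi'(\zeta)-\zeta\psi(\zeta)\}|\le C\sum_jE|\eta_j|^3$. This proves (2.3).

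Next, $M(h)$ is distributed as a sum of $n$ independent, centered copies of $\sum_{i\le\nu_1}h(X_i)$, where $\nu_1$ is Poisson with mean 1. Each copy has third absolute moment at most

$$
8E(\nu_1^3)\,E|h(X)|^3\le C\sup|h|\;Eh(X)^2.
$$

Applying (2.3) with $s^2=nEh(X)^2$ gives (2.4), the case $s=0$ being trivial. ∎

### 4.4. Proof of Proposition 3.2

For $z_1,z_2>0$, let $\gamma(\rho)$ be the covariance of $(z_1^2+\xi_1)_-$ and $(z_2^2+\xi_2)_-$, where $(\xi_1,\xi_2)$ is centered normal with variances $z_1,z_2$ and covariance $\rho$. Let $r_0$ be the length of $(0,z_1)\cap(t,t+z_2)$. Collecting the four choices of sign in the printed formula, and translating $t$ in each, we have

$$
\kappa_0=2\int_0^\infty\!\!\int_0^\infty\!\!\int_{-\infty}^\infty\{\gamma(r_0)+\gamma(-r_0)\}\,dt\,dz_1\,dz_2 .
$$

The density $p(u_1,u_2)$ of $(\xi_1,\xi_2)$ satisfies $\partial p/\partial\rho=\partial^2p/\partial u_1\partial u_2$. Integration by parts therefore gives $\gamma''(\rho)=p(-z_1^2,-z_2^2)$, a case of Price's [11] theorem. The eigenvalues of a $2\times2$ correlation matrix are at most 2, and $r_0^2\le z_1z_2$. So, for $|\theta|<1$,

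$$
\gamma''(\theta r_0)\le(2\pi)^{-1}(1-\theta^2)^{-1/2}w(z_1)w(z_2).
$$

Since $\gamma(0)=0$,

$$
\gamma(r_0)+\gamma(-r_0)=r_0^2\int_{-1}^1(1-|\theta|)\gamma''(\theta r_0)\,d\theta\le\frac{\pi-2}{2\pi}\,w(z_1)w(z_2)\,r_0^2 .
$$

Combining this with (4.9) and the inequality $2(\pi-2)<\frac{12}5$, we get

$$
\kappa-\kappa_0\ge\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty w(z_1)w(z_2)\,q(z_1,z_2)\,dz_1\,dz_2,\qquad q=\int\big(r^2-\tfrac{12}5r_0^2\big)\,dt. \tag{4.10}
$$

The function $q$ is symmetric and homogeneous of degree 3. Take $(z_1,z_2)=(s,1)$ with $0<s\le1$. Then $r=2\Lambda(t)-\Lambda(t-1)-\Lambda(t+1)$, where $\Lambda(t)=\max(0,s-|t|)$, and direct integration gives

$$
\int r^2\,dt=4s^3-\tfrac43\max(0,2s-1)^3,\qquad\int r_0^2\,dt=s^2-\tfrac13s^3 .
$$

Hence $q(s,1)=\frac{12}5s^2(2s-1)-\frac43\max(0,2s-1)^3$.

Substituting $z_1=sz_2$ and integrating over $z_2$ shows that the lower bound in (4.10) is a positive multiple of

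$$
J=\int_0^1s^{-1/2}(1+s^3)^{-4/3}q(s,1)\,ds .
$$

On $[\frac12,1]$ we have $0\le2s-1\le s$, and so $q(s,1)\ge\frac{16}{15}s^2(2s-1)$. The weight there is at least $2^{-4/3}>\frac38$. On $(0,\frac12]$ the weight is at most $s^{-1/2}$. Therefore

$$
J\ge\frac25\int_{1/2}^1s^2(2s-1)\,ds-\frac{12}5\int_0^{1/2}s^{3/2}(1-2s)\,ds=\frac{17}{240}-\frac{6\sqrt2}{175}>0 .
$$

This proves the proposition. ∎

## REFERENCES

[1] Barbour, A. D., Karoński, M. and Ruciński, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. *J. Combin. Theory Ser. B* **47** 125–145.

[2] Beirlant, J. and Mason, D. M. (1995). On the asymptotic normality of $L_p$-norms of empirical functionals. *Math. Methods Statist.* **4** 1–19.

[3] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer, Heidelberg.

[4] Erickson, R. V. (1974). $L_1$ bounds for asymptotic normality of $m$-dependent sums using Stein's technique. *Ann. Probab.* **2** 522–529.

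[5] Giné, E., Mason, D. M. and Zaitsev, A. Yu. (2003). The $L_1$-norm density estimator process. *Ann. Probab.* **31** 719–768.

[6] Groeneboom, P. and Jongbloed, G. (2013). Testing monotonicity of a hazard: Asymptotic distribution theory. *Bernoulli* **19** 1965–1999.

[7] Hall, P. and Van Keilegom, I. (2005). Testing for monotone increasing hazard rate. *Ann. Statist.* **33** 1109–1137.

[8] Horváth, L. (1991). On $L_p$-norms of multivariate density estimators. *Ann. Statist.* **19** 1933–1949.

[9] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

[10] Lee, S., Song, K. and Whang, Y.-J. (2013). Testing functional inequalities. *J. Econometrics* **172** 14–32.

[11] Price, R. (1958). A useful theorem for nonlinear devices having Gaussian inputs. *IRE Trans. Inform. Theory* **4** 69–72.

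[12] Rosenblatt, M. (1975). A quadratic measure of deviation of two-dimensional density estimates and a test of independence. *Ann. Statist.* **3** 1–14.

[13] Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 583–602. Univ. California Press, Berkeley.
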